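\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\hstar}{H^{*}}
\newcommand{\dstar}{d^{*}}
\newcommand{\denm}{\texttt{DEN-M}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\np}{\mathrm{NP}}
\newcommand{\eps}{\epsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Optimal Approximation of Density Functions\\ under a Co-Matroid Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of maximizing the density $f(S)/|S|$ of a monotone supermodular function $f$ on $n$ elements, over the sets $S$ whose complement is independent in a matroid $\calM$. Chakaravarthy, Modani, Natarajan, Roy and Sabharwal gave a $2$-approximation in 2012. We improve this guarantee and prove matching lower bounds in the value oracle model. First, we give a deterministic $(2-\gamma(\calM))$-approximation, where $\gamma(\calM)\ge k/n$ is the value of a game on the matroid and $k$ is the least size of a feasible set. For \emph{every} matroid with $k=\omega(\log n)$, this factor is optimal up to $o(1)$. Second, for all $0<\delta\le 1$, the worst-case cost of a randomized $(2-\delta)$-approximation is $e^{\Theta(\delta^2n)}$ up to polynomial factors. Thus the best factor in polynomial time is $2-\Theta(\sqrt{\log n/n})$. Finally, a $(2-\eps)$-approximation is $\np$-hard already for graph density and partition matroids.
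\end{abstract}

\section{Introduction}

Let $U$ be a universe of $n$ elements and let $f:2^U\to\mathbb{R}^{+}$ be a monotone supermodular function with $f(\emptyset)=0$. The \emph{density} of a nonempty set $S$ is $d(S)=f(S)/|S|$. A matroid $\calM$ on $U$ defines a \emph{co-matroid constraint}, under which $S$ is feasible when $U\setminus S$ is independent. The \denm{} problem asks for a feasible set of maximum density, with $f$ and $\calM$ given by oracles. It was introduced by Chakaravarthy et al.~\cite{cmnrs}, whose main theorem is a polynomial-time $2$-approximation. To our knowledge, no better factor has been obtained since, even for the constraint $|S|\ge k$.

In this paper we determine how far below $2$ one can go. The minimal feasible sets, which we call \emph{cobases}, all have the same size $k$. We assume $k\ge1$, since otherwise there is no constraint and the problem can be solved exactly. Let $P$ be the convex hull of the incidence vectors of the cobases, and define
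\begin{equation}\label{eq:gamma}
\gamma(\calM)=\frac1k\,\max_{x\in P}\,\min_{y\in P}\,\langle x,y\rangle .
\end{equation}
This is the value of the game in which two players each choose a cobase and the first is paid the fraction of elements that they share. Our main result is the following.

\begin{theorem}\label{thm:main}
The \denm{} problem admits the following algorithms.
\begin{itemize}
\item[(a)] A deterministic polynomial-time $(2-\gamma(\calM))$-approximation. For every matroid, $\gamma(\calM)\ge k/n$.
\item[(b)] For every $0<\delta\le1$, a randomized algorithm that finds a $(2-\delta)$-approximation with probability at least $1-e^{-n}$. Its running time is $\poly(n)$ if $\delta\le k/n$, and $\poly(n)\cdot(14\,\delta n/k)^{\delta k}$ otherwise. In both cases this is at most $\poly(n)\cdot e^{3\delta^2n}$.
\end{itemize}
\end{theorem}

Both parts are essentially optimal. The next theorem uses no complexity assumption, and it allows the algorithm full knowledge of $\calM$ and unlimited computation.

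\begin{theorem}\label{thm:lower}
Fix a matroid $\calM$. Consider a randomized algorithm that, for every $f$, makes at most $Q$ queries to $f$ and finds a $\rho$-approximation with probability at least $1/2$.
\begin{itemize}
\item[(a)] If $\rho=2-\gamma(\calM)-\eps$ with $0<\eps\le1$, then $Q+1\ge\frac{\eps}{10}\,e^{\eps^3k/32}$.
\item[(b)] If the constraint is $|S|\ge k$ and $\rho=2-\delta$ with $0<\delta\le1$, then
\[
Q+1\ \ge\ \frac{1}{2n^2}\Bigl(\frac{\delta n}{ek}\Bigr)^{\delta k}.
\]
For a suitable $k$, depending on $n$ and $\delta$, we have $Q+1\ge e^{\delta^2n/8}/(6n^2)$.
\end{itemize}
\end{theorem}

The two theorems together give the following.

\begin{corollary}\label{cor:poly}
For every constant $c$, \denm{} has a randomized polynomial-time algorithm with factor $2-c\sqrt{\ln n/n}$ for all large $n$. No algorithm with polynomially many queries has factor $2-\omega(\sqrt{\ln n/n})$. For every sequence of matroids with $k=\omega(\log n)$, the best factor achievable with polynomially many queries is $2-\gamma(\calM)-o(1)$.
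\end{corollary}

So the gain over $2$ is a constant whenever $\gamma(\calM)$ is a constant, while in the worst case it is necessarily of lower order. Some condition on $k$ is needed in the last statement: a matroid with polynomially many cobases can be handled exactly by trying them all (see Lemma~\ref{lem:superset}).

\subsection{Comparison to Graph Density}

The motivating example is $f(S)=|E(S)|$, the number of edges induced by $S$ in a graph. For the constraint $|S|\ge k$, Andersen and Chellapilla~\cite{ac09} gave a $3$-approximation. Andersen~\cite{and07} and Khuller and Saha~\cite{ks09} gave $2$-approximations, and the recent paper~\cite{lmt26} lists these as the best known. Chekuri, Quanrud and Torres~\cite{cqt22} also obtain the factor $2$ for supermodular $f$ under this constraint.

Gajewar and Das Sarma~\cite{gs12} considered partition constraints, which require $|S\cap U_i|\ge k_i$ for disjoint groups $U_i$ (see also Miyauchi et al.~\cite{mcst23}). Their factor $3$ was lowered to $2$ in~\cite{cmnrs}. For such constraints $k=\sum_ik_i$, and the vector $x\in P$ that equals $k_i/|U_i|$ on $U_i$ has the same inner product with every point of $P$. It is therefore optimal for both players in~\eqref{eq:gamma}, and
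\begin{equation}\label{eq:partition}
\gamma(\calM)=\frac1k\sum_i\frac{k_i^2}{|U_i|}.
\end{equation}
For example, if half of each group is required, Theorem~\ref{thm:main} gives the factor $3/2$. For the constraint $|S|\ge k$ it gives $2-k/n$.

On the negative side, Manurangsi~\cite{man17} and, independently, Bergner (see~\cite{lmt26}) ruled out the factor $2-\eps$ for the constraint $|S|\ge k$ under the Small Set Expansion Hypothesis. Laekhanukit, Manurangsi and Trabelsi~\cite{lmt26} did so under a strong hypothesis on Densest $k$-Subgraph. Rashkovits~\cite{ras26} derives $\np$-hardness of some constant factor close to $1$, assuming results from a recent preprint on sparsest cut. For partition constraints we obtain the tight factor assuming only $\mathrm{P}\ne\np$.

\begin{theorem}\label{thm:np}
Let $0\le\gamma_0<1$ and $\eps>0$ be constants with $2-\gamma_0-\eps\ge1$. It is $\np$-hard to approximate \denm{} within $2-\gamma_0-\eps$ on instances with $\gamma(\calM)\ge\gamma_0$. This holds even when $f(S)=|E(S)|$ for a simple graph and the constraint asks for at least one vertex from each of a collection of disjoint groups.
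\end{theorem}

\subsection{Other Results}

\noindent{\it Hereditary Constraints:}
Chakaravarthy et al.\ ask about arbitrary hereditary constraints, about several matroids, and about a matroid combined with \emph{dependency constraints}. In the last case the input includes a digraph on $U$, and no arc may leave $S$. They also give a $3$-approximation under a \emph{knapsack covering constraint} $\sum_{e\in S}w_e\ge W$ with nonnegative weights. The lemma underlying our algorithms applies to any upward closed family of feasible sets, that is, to any hereditary condition on $U\setminus S$.

\begin{theorem}\label{thm:other}
Let $\calF$ be a nonempty upward closed family of nonempty subsets of $U$.
\begin{itemize}
\item[(a)] An $\alpha$-approximation for finding a smallest member of $\calF$ yields a $(1+\alpha)$-approximation for finding a densest member. Conversely, a $\rho$-approximation for the latter problem, valid for all $f$, yields a $\rho$-approximation for the former.
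\item[(b)] There is a polynomial-time $2$-approximation when $\calF$ is given by a knapsack covering constraint, by two co-matroid constraints, or as the family of vertex covers of a graph.
\end{itemize}
\end{theorem}

\noindent{\it Combination of Constraints:}
A subset constraint $A\subseteq S$ can be absorbed into $\calM$ by turning the elements of $A$ into loops. Hence Theorem~\ref{thm:main} also improves the factor $2$ obtained in~\cite{cmnrs} for this combination. General dependencies are much harder.

\begin{theorem}\label{thm:dep}
Unless $\mathrm{P}=\np$, there is no polynomial-time constant-factor approximation for the densest set under a partition constraint together with dependency constraints.
\end{theorem}

\subsection{Related Work}

Our algorithms repeatedly compute the densest superset of a given set. This can be done in polynomial time, as shown by Saha et al.~\cite{saha10} for graphs and in~\cite{cmnrs} for supermodular functions. Laekhanukit et al.~\cite{lmt26} observe that running this routine on all $k$-sets solves the cardinality case exactly. Sampling a set and then extending it is also the idea of monotone local search, due to Fomin et al.~\cite{fgls19}. Its approximate version was analyzed optimally by Esmer et al.~\cite{ekmns23}.

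The scale $\sqrt{n/\log n}$ appears in the work of Svitkina and Fleischer~\cite{sf11} on submodular minimization with a cardinality lower bound. They, and Goemans et al.~\cite{ghim09}, prove lower bounds by hiding a set of low rank in a uniform matroid. Our proof of Theorem~\ref{thm:lower}(b) uses their rank function, and part (a) generalizes their construction.

The graph in Theorem~\ref{thm:np} is a clique together with a bipartite graph with duplicated vertices. The reduction in~\cite{lmt26} has the same shape. We start from Label Cover instead, and use the standard decoding of popular labels, as in Feige~\cite{feige98}.

\subsection{Proof Techniques}

The algorithm of~\cite{cmnrs} finds dense sets and then pads them until they are feasible. We reverse the order: we choose a cobase $B$ without looking at $f$, and then take its densest superset. Every $B$ gives the factor $2$, and each element that $B$ shares with the optimum lowers the factor by $1/k$. What remains is a covering problem about the matroid alone. We solve it by linear programming for part (a) of Theorem~\ref{thm:main}, and by sampling for part (b).

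The lower bounds show that querying $f$ is of essentially no help in choosing $B$. From an optimal strategy of the second player in~\eqref{eq:gamma} we build a transversal matroid. We then modify it so that a random cobase has low rank, while any fixed set is very likely to keep its rank.

\subsection{Organization}

Section~\ref{sec:prelim} collects the definitions and the known results that we use. Theorems~\ref{thm:main}, \ref{thm:lower} and~\ref{thm:np} are proved in Sections~\ref{sec:main}, \ref{sec:lower} and~\ref{sec:np}. Section~\ref{sec:other} contains the proofs of Theorems~\ref{thm:other} and~\ref{thm:dep}.

\section{Preliminaries}\label{sec:prelim}

We write $\hstar$ for an optimal solution and $\dstar$ for its density. A feasible set $S$ is a $\rho$-approximation if $\rho\cdot d(S)\ge\dstar$. For a vector $y$ we let $y(A)=\sum_{e\in A}y_e$. Oracle calls and arithmetic on values of $f$ have unit cost. The facts below on matroids and supermodular functions can be found in~\cite{schrijver}.

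\medskip\noindent{\bf Supermodular Functions:}
The function $f$ is supermodular if $f(A)+f(B)\le f(A\cup B)+f(A\cap B)$ for all $A,B$. It is monotone if $A\subseteq B$ implies $f(A)\le f(B)$. A supermodular function can be maximized in strongly polynomial time. If $r$ is a matroid rank function, then $|S|-r(S)$ is monotone and supermodular.

\medskip\noindent{\bf Cobases:}
The cobases of $\calM$ are the bases of the dual matroid, and a set is feasible exactly when it contains one. A subset of a cobase is called \emph{coindependent}, and this property can be tested in polynomial time. If $I$ is coindependent and $H$ is a cobase, then $I$ extends to a cobase by adding $k-|I|$ elements of $H$.

Given weights $y$, the greedy algorithm finds a cobase $b_1,\dots,b_k$ of maximum weight, with $y_{b_1}\ge\dots\ge y_{b_k}$. If $e_1,\dots,e_k$ is any cobase listed by non-increasing weight, then
\begin{equation}\label{eq:gale}
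y_{e_p}\le y_{b_p}\qquad\text{for all }p.
\end{equation}

\noindent{\bf Transversal Matroids:}
In a bipartite graph with left side $U$, let $r(S)$ be the largest number of elements of $S$ that can be matched simultaneously. Then $r$ is a matroid rank function.

\medskip\noindent{\bf Random Cobases:}
Chekuri, Vondr\'ak and Zenklusen~\cite{cvz10} show that for each $y\in P$ there is a random cobase $H$ with $\Pr[T\subseteq H]\le\prod_{e\in T}y_e$ for all $T\subseteq U$. For $\lambda\ge0$ and $A\subseteq U$, this gives
\[
\mathbb{E}\,e^{\lambda|A\cap H|}=\sum_{T\subseteq A}(e^\lambda-1)^{|T|}\Pr[T\subseteq H]\le\prod_{e\in A}\bigl(1+(e^\lambda-1)y_e\bigr).
\]
The right side is the moment generating function of a sum of independent indicators, so the proof of Hoeffding's inequality applies. For $|A|\le s$ and $a>0$, we get
\begin{equation}\label{eq:hoeffding}
\Pr\bigl[\,|A\cap H|\ge y(A)+a\,\bigr]\le e^{-2a^2/s}.
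\end{equation}

\noindent{\bf Label Cover:}
An instance consists of a simple biregular bipartite graph with sides $X$ and $Y$, alphabets $\Sigma_X$ and $\Sigma_Y$, and a map $\pi_{uv}:\Sigma_X\to\Sigma_Y$ for each edge $uv$. A labeling satisfies $uv$ if $\pi_{uv}$ sends the label of $u\in X$ to the label of $v\in Y$. The \emph{value} is the largest fraction of edges satisfied by a labeling. For every $\eta>0$ it is $\np$-hard to distinguish value $1$ from value at most $\eta$, on instances whose degrees and alphabet sizes are constants depending on $\eta$~\cite{almss98,raz98,feige98}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For a nonempty set $B$, let $D(B)$ denote a densest superset of $B$. Lemma~\ref{lem:superset}, at the end of this section, recalls how to compute it in polynomial time. The algorithm is given in Figure~\ref{fig:algo}. For part (a) it is run with $\delta=0$, so that the sampling stage is skipped.

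\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.88\textwidth}
\begin{algorithmic}
\State Find $x\in P$ attaining the maximum in~\eqref{eq:gamma}
\State Write $x$ as a convex combination of cobases, and let $\mathcal{B}$ be the list of these
\If{$\delta>k/n$}
\For{$\lceil 56\,n^2(14\,\delta n/k)^{\delta k}\rceil$ independent rounds}
\State $I\gets\emptyset$
\For{$j=0\to k-1$}
\State Choose $e$ uniformly from $\{e\notin I: I\cup\{e\}\text{ is coindependent}\}$
\State $I\gets I\cup\{e\}$
\EndFor
\State Append $I$ to $\mathcal{B}$
\EndFor
\EndIf
\State Return the densest of the sets $D(B)$, $B\in\mathcal{B}$
\end{algorithmic}
\end{minipage}}
\caption{The algorithm for Theorem~\ref{thm:main}}
\label{fig:algo}
\end{figure}

The analysis rests on the following lemma.

\begin{lemma}\label{lem:key}
Under any upward closed constraint, if $B$ is feasible, then $D(B)$ is a $\rho$-approximation with $\rho=1+|B\setminus\hstar|/|\hstar|$.
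\end{lemma}
\begin{proof}
The set $D(B)$ is feasible because it contains $B$. Since $B\cup\hstar$ is a superset of $B$ and $f$ is monotone,
\[
d(D(B))\ge\frac{f(B\cup\hstar)}{|B\cup\hstar|}\ge\frac{f(\hstar)}{|\hstar|+|B\setminus\hstar|}=\frac{\dstar}{\rho}.\qedhere
\]
\end{proof}

Fix a cobase $H\subseteq\hstar$. For any cobase $B$ we have $|B\setminus\hstar|\le k-|B\cap H|$, and also $|\hstar|\ge k$. Therefore
\begin{equation}\label{eq:overlap}
D(B)\text{ is a }\bigl(2-|B\cap H|/k\bigr)\text{-approximation.}
\end{equation}
It remains to show that some member of $\mathcal{B}$ has a large intersection with $H$. We begin with the deterministic stage.

\begin{claim}\label{cl:lp}
The first two steps take polynomial time and produce a cobase $B$ with $|B\cap H|\ge\gamma(\calM)\,k$. Moreover, $\gamma(\calM)\ge k/n$.
\end{claim}
\begin{proof}
The first step solves the linear program
\[
\max\ \{\,\zeta\ :\ x\in P,\ \ x(C)\ge\zeta\text{ for all cobases }C\,\}.
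\]
We can separate over $P$ by submodular minimization, and over the other constraints by finding a cobase of minimum $x$-weight. Thus the ellipsoid method finds an optimal $x$ in polynomial time, and it also expresses $x$ as a convex combination of at most $n+1$ cobases~\cite[Chapter~6]{gls88}. The corresponding weighted average of $|B\cap H|$ is $x(H)\ge\gamma(\calM)k$, so one of these cobases is as claimed.

By the minimax theorem, there is $y\in P$ with
\begin{equation}\label{eq:minimax}
\max_{x'\in P}\,\langle x',y\rangle=\gamma(\calM)\,k.
\end{equation}
Taking $x'=y$ and using Cauchy--Schwarz gives $\gamma(\calM)k\ge\|y\|_2^2\ge y(U)^2/n=k^2/n$.
\end{proof}

Together with~\eqref{eq:overlap}, this proves part (a), and also part (b) when $\delta\le k/n$. We now turn to the sampling stage.

\begin{claim}\label{cl:sample}
Let $B$ be the cobase produced in one round, and let $t$ be an integer with $k^2/n\le t\le k$. Then
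\[
\Pr\bigl[\,|B\cap H|\ge t\,\bigr]\ge\Bigl(\frac{k^2}{14\,tn}\Bigr)^{t}.
\]
\end{claim}
\begin{proof}
In step $j$ there are at most $n$ candidates, and at least $k-j$ of them lie in $H$. So, whatever happened earlier, step $j$ picks an element of $H$ with probability at least $p_j=(k-j)/n$. We may therefore couple the process with independent indicators $Z_0,\dots,Z_{k-1}$ such that $\Pr[Z_j=1]=p_j$ and $|B\cap H|\ge\sum_jZ_j$.

Divide the indices $j$ into residue classes modulo $t$. Class $a\in\{0,\dots,t-1\}$ has at least $\lfloor k/t\rfloor\ge k/(2t)$ members. Their probabilities $p_j$ form an arithmetic progression of positive terms starting at $(k-a)/n$. Hence their sum $w_a$ satisfies
\[
w_a\ge\frac{k}{2t}\cdot\frac{k-a}{2n}.
\]
Some indicator in class $a$ equals $1$ with probability at least $1-e^{-w_a}\ge(1+1/w_a)^{-1}$. Since $tn/k^2\ge1$ and $t\le k$,
\[
1+\frac1{w_a}\le\frac{k}{k-a}\Bigl(1+\frac{4tn}{k^2}\Bigr)\le\frac{t}{t-a}\cdot\frac{5tn}{k^2}.
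\]
The classes are independent, and $\prod_{a=0}^{t-1}\frac{t}{t-a}=t^t/t!\le e^t$. So with probability at least $(k^2/(5etn))^t$, every class contributes to $\sum_jZ_j$. The claim follows because $5e<14$.
\end{proof}

Suppose that $\delta>k/n$, and put $t=\lceil\delta k\rceil$ and $R=(14\,\delta n/k)^{\delta k}\ge1$. If $\delta k\le1$, then $t=1$, and the first step of a round already picks an element of $H$ with probability at least $1/n$. If $\delta k>1$, then
\[
\Bigl(\frac{14\,tn}{k^2}\Bigr)^{t}\le\Bigl(\frac{14\,\delta n}{k}\Bigr)^{\delta k+1}\Bigl(1+\frac1{\delta k}\Bigr)^{\delta k+1}\le 14n\cdot R\cdot4 .
\]
In both cases a round yields $|B\cap H|\ge\delta k$ with probability at least $1/(56nR)$. Thus all the rounds fail with probability at most $e^{-n}$, and otherwise the output is a $(2-\delta)$-approximation by~\eqref{eq:overlap}.

The running time is $\poly(n)\cdot R$. Write $w=k/(\delta n)\in(0,1)$. The function $w\ln(14/w)$ is increasing on $(0,1]$, so
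\[
\ln R=\delta^2n\cdot w\ln(14/w)\le\delta^2n\ln14<3\delta^2n.
\]
This proves Theorem~\ref{thm:main}, apart from the following known lemma. We include the usual proof by Newton's method.

\begin{lemma}[\cite{saha10,cmnrs}]\label{lem:superset}
For a nonempty set $B$, the set $D(B)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Start with $S_0=U$. Given $S_i$, let $S_{i+1}$ maximize the supermodular function $g_i(S)=f(S)-d(S_i)|S|$ over $S\supseteq B$. Note that $g_i(S_i)=0$. If $g_i(S_{i+1})=0$, then $S_i$ is a densest superset and we stop. Otherwise $d(S_{i+1})>d(S_i)$.

If the next iteration does not stop either, then $g_{i+1}(S_{i+2})>g_{i+1}(S_{i+1})$, whereas $g_i(S_{i+2})\le g_i(S_{i+1})$. Subtracting these inequalities gives $|S_{i+2}|<|S_{i+1}|$. So there are at most $n+1$ iterations.
\end{proof}

\noindent{\bf Remark:}
When $\delta>k/n$, we can replace the sampling by extending every coindependent set of size $\lceil\delta k\rceil\le\delta^2n+1$ to a cobase. This gives a \emph{deterministic} polynomial-time $(2-c/\sqrt n)$-approximation for every constant $c$ and all $n\ge c^2$.

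\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Both parts follow from one construction, whose data are as follows.
\begin{itemize}
\item A vector $y\in P$, and its greedy cobase $b_1,\dots,b_k$.
\item A partition of $\{1,\dots,k\}$ into consecutive intervals $K_1,\dots,K_J$. We set $\theta_j=y_{b_p}$, where $p$ is the first index of $K_j$.
\item Integers $0\le t_j\le|K_j|$, whose sum we call $t$.
\item A random cobase $H$.
\end{itemize}
Call a set $A\subseteq U$ \emph{$j$-admissible} if $|A|\le|K_j|$ and $y_e\le\theta_j$ for all $e\in A$.

\begin{lemma}\label{lem:hide}
Suppose that $\Pr[\,|A\cap H|>t_j\,]\le\eta$ for every $j$ and every $j$-admissible set $A$. If the algorithm in Theorem~\ref{thm:lower} has $\rho<2-\frac{t+2}{k+1}$, then $Q+1\ge1/(2J\eta)$.
\end{lemma}

\begin{proof}
Regard $1,\dots,k$ as \emph{slots}. Let $\Gamma_0$ be the bipartite graph in which $e\in U$ is adjacent to all slots of $K_j$ whenever $y_e\le\theta_j$. In each $K_j$, declare $t_j$ of the slots \emph{open}. Obtain $\Gamma_H$ from $\Gamma_0$ by deleting all edges between $H$ and the slots that are not open. Let $r_0$ and $r_H$ be the rank functions of the two transversal matroids. Fix any $z\in U$ and define
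\[
f_0(S)=|S|-r_0(S)+k\cdot\mathbf{1}[z\in S],\qquad
f_H(S)=|S|-r_H(S)+k\cdot\mathbf{1}[z\in S].
\]
Both functions are monotone and supermodular, and they vanish on $\emptyset$. We establish three properties.

\medskip\noindent{\bf (i) Under $f_0$, every feasible set has density at most $1$.}
A feasible set $S$ contains a cobase $e_1,\dots,e_k$, listed by non-increasing $y$-value. For $p\in K_j$, inequality~\eqref{eq:gale} gives $y_{e_p}\le y_{b_p}\le\theta_j$, so $e_p$ can be matched to slot $p$. Hence $r_0(S)=k$ and $f_0(S)\le|S|$.

\medskip\noindent{\bf (ii) Under $f_H$, the optimal density exceeds $\rho$.}
Elements of $H$ can use only open slots, so $r_H(H)\le t$. The feasible set $H\cup\{z\}$ therefore has value at least $(k-t)+k$. Its density is at least $\frac{2k-t}{k+1}=2-\frac{t+2}{k+1}>\rho$.

\medskip\noindent{\bf (iii) For every fixed $S$, we have $\Pr[f_H(S)\ne f_0(S)]\le J\eta$.}
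Fix a maximum matching of $S$ in $\Gamma_0$, and let $A_j$ be the set of elements matched into $K_j$. This set is $j$-admissible and does not depend on $H$. With probability at least $1-J\eta$, we have $|A_j\cap H|\le t_j$ for all $j$. In that event we can permute the slots within each $K_j$ so that $A_j\cap H$ uses only open slots. The result is a matching of the same size in $\Gamma_H$. Since $\Gamma_H$ is a subgraph of $\Gamma_0$, it follows that $r_H(S)=r_0(S)$.

\medskip
Now fix the random bits of the algorithm and run it on $f_0$. Its queries and its output form a list of at most $Q+1$ sets that does not depend on $H$. By (iii), with probability at least $1-(Q+1)J\eta$, the functions $f_H$ and $f_0$ agree on the whole list. In that event the run on $f_H$ is identical to the run on $f_0$. By (i), its output is infeasible or has $f_H$-density at most $1$. By (ii), this output is not a $\rho$-approximation.

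Averaging over the random bits, the algorithm succeeds on the random input $f_H$ with probability at most $(Q+1)J\eta$. By hypothesis this probability is at least $1/2$.
\end{proof}

\subsection{Arbitrary matroids}

We prove part (a), writing $\gamma=\gamma(\calM)$. If $\eps k<12$, the claimed bound is less than $1$, so assume $\eps k\ge12$. Choose $y$ as in~\eqref{eq:minimax}, so that $\sum_py_{b_p}=\gamma k$, and let $H$ satisfy~\eqref{eq:hoeffding} for this $y$. Let all intervals have length $s=\lceil\eps k/4\rceil$, except that the last may be shorter. Then $J\le5/\eps$ and $Js\le2k$. Put
\[
t_j=\min\bigl\{\,|K_j|,\ \lfloor\,|K_j|\theta_j+\eps s/4\,\rfloor\,\bigr\}.
\]
A $j$-admissible set $A$ has $|A|\le|K_j|\le s$ and $y(A)\le|K_j|\theta_j$. If $t_j=|K_j|$, the event $|A\cap H|>t_j$ is impossible. Otherwise it implies $|A\cap H|\ge y(A)+\eps s/4$, and by~\eqref{eq:hoeffding} it has probability at most $e^{-\eps^2s/8}$. So we may take $\eta=e^{-\eps^3k/32}$.

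Next we bound $t$. We have $|K_1|\theta_1\le s$, and for $j\ge2$ we have $|K_j|\theta_j\le s\theta_j\le\sum_{p\in K_{j-1}}y_{b_p}$. Thus
\[
t+2\ \le\ \gamma k+s+\frac{J\eps s}{4}+2\ \le\ \gamma k+\frac{3\eps k}{4}+3\ \le\ (\gamma+\eps)k .
\]
Consequently $2-\gamma-\eps<2-\frac{t+2}{k+1}$, and Lemma~\ref{lem:hide} gives $Q+1\ge\frac{\eps}{10}e^{\eps^3k/32}$. \qed

\subsection{The cardinality constraint}

We prove part (b). Put $\beta=\delta n/(ek)$, and note that $e\beta\le n$. If $\beta\le1$ or $\delta k<2$, then $\beta^{\delta k}\le n^2$ and the first bound is trivial.

Otherwise, let $y$ be the constant vector $k/n$, let $J=1$, and let $H$ be a uniformly random $k$-set. Put $s=\lfloor\delta k\rfloor-1\ge1$ and $t=t_1=s-1$. Then $t+2\le\delta k$, so $2-\delta<2-\frac{t+2}{k+1}$. For $|A|\le k$,
\[
\Pr[\,|A\cap H|\ge s\,]\le\binom ks\Bigl(\frac kn\Bigr)^{s}\le\Bigl(\frac{ek^2}{sn}\Bigr)^{s}
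=\beta^{-s}\Bigl(\frac{\delta k}{s}\Bigr)^{s}\le\beta^{-\delta k}(e\beta)^{\delta k-s}\le n^2\beta^{-\delta k}.
\]
Here we used $(\delta k/s)^s\le e^{\delta k-s}$ and $\delta k-s<2$. Lemma~\ref{lem:hide} now gives the first bound.

For the second bound, we may assume $\delta n\ge e^2$, since otherwise $e^{\delta^2n/8}/(6n^2)<1$. Take $k=\lfloor\delta n/e^2\rfloor$. Then $\beta\ge e$ and $\delta k\ge\delta^2n/8-1$, so $Q+1\ge e^{\delta^2n/8}/(2en^2)\ge e^{\delta^2n/8}/(6n^2)$. \qed

\medskip\noindent{\bf Remark:}
For the cardinality constraint, the same arguments determine the number of queries up to polynomial factors. Let $Z$ be the size of the intersection of a fixed $k$-set with a uniformly random one. A round of our algorithm succeeds with probability at least $\Pr[Z\ge\lceil\delta k\rceil]$, and for $\delta k\ge 2$ Lemma~\ref{lem:hide} applies with $\eta=\Pr[Z\ge\lfloor\delta k\rfloor-1]$. Since $\Pr[Z=i]\le n^2\Pr[Z=i+1]$ for $i<k$, these two tails differ by a factor of at most $(1+n^2)^2$. So the query complexity is $1/\Pr[Z\ge\delta k]$, up to a factor $\poly(n)$.

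\section{Proof of Theorem~\ref{thm:np}}\label{sec:np}

Let $\Lambda$ be a large integer constant, and take a Label Cover instance with $\eta=1/\Lambda^2$. Let $d_X$ and $d_Y$ be its degrees on the two sides.

We first adjust the degrees. Replace each vertex of $X$ by $\Lambda d_X$ copies and each vertex of $Y$ by $d_Y$ copies. Join all copies of adjacent vertices, keeping the same map. The value does not change: a labeling of the old instance extends to the copies, and a labeling of the new one can be restricted to one random copy of each vertex. From now on $X$ and $Y$ refer to the new instance. Vertices of $X$ have degree $q=d_Xd_Y$, a constant, and vertices of $Y$ have degree $\Lambda q$. Writing $m=|X|$, there are $qm$ edges and $|Y|=m/\Lambda$.

Put $k=\lceil m/(1-\gamma_0)\rceil$. The graph $G$ is the disjoint union of three parts:
\begin{itemize}
\item a bipartite graph on $X\times\Sigma_X$ and $Y\times\Sigma_Y$, in which $(u,a)$ is joined to $(v,\pi_{uv}(a))$ for every edge $uv$ and every $a\in\Sigma_X$;
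\item $k-m$ isolated vertices;
\item a clique on $\kappa$ vertices, where $\kappa$ is the largest integer with $\binom\kappa2\le qk$.
\end{itemize}
Note that each $(u,a)$ has degree $q$, that $\binom\kappa2>qk-\kappa$, and that $\kappa=O(\sqrt k)$.

There are $k$ groups: the sets $\{u\}\times\Sigma_X$ for $u\in X$, and a singleton for each of the $k-m$ added isolated vertices. A set is feasible if it meets every group. By~\eqref{eq:partition}, $\gamma(\calM)\ge(k-m)/k\ge\gamma_0$.

\begin{claim}\label{cl:yes}
If the value is $1$, then $\dstar\ge q\,(2-\gamma_0-o(1))/(1+1/\Lambda)$ as $m\to\infty$.
\end{claim}
\begin{proof}
Take the vertex--label pairs of a satisfying labeling, the singleton groups, and the clique. This set is feasible. It has $k+m/\Lambda+\kappa$ vertices and induces at least $qm+qk-\kappa$ edges. Finally, $m\le k$, $m/k\to1-\gamma_0$ and $\kappa/k\to0$.
\end{proof}

\begin{claim}\label{cl:no}
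If the value is at most $1/\Lambda^2$, then $\dstar\le q\,(1+1/\Lambda)$.
\end{claim}
\begin{proof}
Let $S$ be feasible, and let $S_0\subseteq S$ consist of one vertex from each group. Then $|S_0|=k$, and $S_0$ assigns one label to each $u\in X$. Call $(v,b)\in Y\times\Sigma_Y$ \emph{heavy} if it has more than $q$ neighbors in $S_0$. Since $v$ has degree $\Lambda q$, at most $\Lambda$ of the pairs $(v,b)$ with a given $v$ are heavy.

Let $h$ be the number of edges of $G$ between $S_0$ and heavy vertices. Label $X$ according to $S_0$, and give each $v\in Y$ a uniformly random heavy label, or any label if it has none. This satisfies at least $h/\Lambda$ Label Cover edges in expectation. Hence $h/\Lambda\le qm/\Lambda^2$, that is, $h\le qm/\Lambda$.

Consider any other edge of the bipartite part that is induced by $S$. If its endpoint in $X\times\Sigma_X$ lies outside $S_0$, charge the edge to that endpoint. Otherwise charge it to its endpoint in $Y\times\Sigma_Y$, which is not heavy. Only vertices of $S\setminus S_0$ are charged, each at most $q$ times. Adding the clique edges, we get
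\[
|E(S)|\le\frac{qm}{\Lambda}+q(|S|-k)+qk\le q\Bigl(1+\frac1\Lambda\Bigr)|S|.\qedhere
\]
\end{proof}

The ratio of the two bounds is $(2-\gamma_0-o(1))/(1+1/\Lambda)^2$. This exceeds $2-\gamma_0-\eps$ once $\Lambda$ and $m$ are large enough, and instances with bounded $m$ can be solved directly. \qed

\section{Proofs of Theorems~\ref{thm:other} and~\ref{thm:dep}}\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
(a) An $\alpha$-approximation $B$ to the smallest member of $\calF$ satisfies $|B|\le\alpha|\hstar|$. By Lemma~\ref{lem:key}, $D(B)$ is a $(1+\alpha)$-approximation. For the converse, run the density algorithm on $f(S)=\mathbf{1}[z\in S]$ for each $z\in U$, and keep the smallest output. If $z$ lies in a smallest member $C$ of $\calF$, then $\dstar=1/|C|$, so the output has at most $\rho|C|$ elements.

(b) For a knapsack covering constraint, taking the heaviest elements first gives a feasible set of minimum size. So (a) applies with $\alpha=1$.

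For two co-matroid constraints, let the cobases have sizes $k_1$ and $k_2$. By matroid intersection, find a largest set $I$ that is coindependent in both matroids. Extend $I$ to a cobase of each, and take the union. This feasible set has at most $k_1+k_2-|I|$ elements. Every feasible set contains a cobase of each matroid, and these two share at most $|I|$ elements. So again $\alpha=1$.

For vertex covers, let $B$ be the set of endpoints of a maximal matching. The cover $\hstar$ contains an endpoint of each matching edge, so $|B\setminus\hstar|\le|\hstar|$. Lemma~\ref{lem:key} gives the factor $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dep}]
Take a Set Cover instance with ground set $\{1,\dots,N\}$ and sets $T_j$. For each $j$, create a directed cycle on $N+1$ new elements. For each $i\in T_j$, create an element $(i,j)$ with an arc into that cycle. Add one more element $z$, and let $f(S)=\mathbf{1}[z\in S]$. The partition constraint requires $z$ and, for each $i$, at least one element $(i,j)$. Every feasible set $S$ then has density $1/|S|$.

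The cycles contained in a feasible set $S$ form a cover by at most $|S|/(N+1)$ sets. Conversely, a cover by $c$ sets gives a feasible set of size $(N+1)(c+1)\le2(N+1)c$. Thus a $\rho$-approximation for density yields a $2\rho$-approximation for Set Cover. This is $\np$-hard for every constant $\rho$~\cite{ds14}.
\end{proof}

\section{Open Problems}

We have determined the worst-case exponent $\delta^2n$ only up to a constant factor. Is the cardinality constraint asymptotically the hardest co-matroid constraint, so that the hypergeometric tails in Section~\ref{sec:lower} give the exact constant? We also do not know whether the factor $2-c\sqrt{\ln n/n}$ can be reached deterministically; our deterministic worst-case bound is $2-c/\sqrt n$. Finally, the proof of Theorem~\ref{thm:np} uses many groups, and it leaves open the $\np$-hardness of the factor $2-\eps$ for graph density under the single constraint $|S|\ge k$.

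\begin{thebibliography}{99}\small

\bibitem{and07} R. Andersen. Finding large and small dense subgraphs. arXiv:cs/0702032, 2007.

\bibitem{ac09} R. Andersen and K. Chellapilla. Finding dense subgraphs with size bounds. In \emph{WAW}, 2009.

\bibitem{almss98} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 45(3), 1998.

\bibitem{cmnrs} V. T. Chakaravarthy, N. Modani, S. R. Natarajan, S. Roy and Y. Sabharwal. Density functions subject to a co-matroid constraint. arXiv:1207.5215, 2012.

\bibitem{cqt22} C. Chekuri, K. Quanrud and M. R. Torres. Densest subgraph: supermodularity, iterative peeling, and flow. In \emph{SODA}, 2022.

\bibitem{cvz10} C. Chekuri, J. Vondr\'ak and R. Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. In \emph{FOCS}, 2010.

\bibitem{ds14} I. Dinur and D. Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014.

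\bibitem{ekmns23} B. C. Esmer, A. Kulik, D. Marx, D. Neuen and R. Sharma. Optimally repurposing existing algorithms to obtain exponential-time approximations. arXiv:2306.15331, 2023.

\bibitem{feige98} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 45(4), 1998.

\bibitem{fgls19} F. V. Fomin, S. Gaspers, D. Lokshtanov and S. Saurabh. Exact algorithms via monotone local search. \emph{J. ACM}, 66(2), 2019.

\bibitem{gs12} A. Gajewar and A. Das Sarma. Multi-skill collaborative teams based on densest subgraphs. In \emph{SDM}, 2012.

\bibitem{ghim09} M. X. Goemans, N. J. A. Harvey, S. Iwata and V. Mirrokni. Approximating submodular functions everywhere. In \emph{SODA}, 2009.

\bibitem{gls88} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{ks09} S. Khuller and B. Saha. On finding dense subgraphs. In \emph{ICALP}, 2009.

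\bibitem{lmt26} B. Laekhanukit, P. Manurangsi and O. Trabelsi. A note on approximability of Densest At-Least-$k$-Subgraph. arXiv:2605.25464, 2026.

\bibitem{man17} P. Manurangsi. Inapproximability of maximum biclique problems, Minimum $k$-Cut and Densest At-Least-$k$-Subgraph from the Small Set Expansion Hypothesis. arXiv:1705.03581, 2017.

\bibitem{mcst23} A. Miyauchi, T. Chen, K. Sotiropoulos and C. E. Tsourakakis. Densest diverse subgraphs: how to plan a successful cocktail party with diversity. arXiv:2306.02338, 2023.

\bibitem{ras26} S. Rashkovits. Constant-factor hardness for Densest $k$-Subgraph from a weighted cut gap. arXiv:2612.14509, 2026.

\bibitem{raz98} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 27(3), 1998.

\bibitem{saha10} B. Saha, A. Hoch, S. Khuller, L. Raschid and X.-N. Zhang. Dense subgraphs with restrictions and applications to gene annotation graphs. In \emph{RECOMB}, 2010.

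\bibitem{schrijver} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{sf11} Z. Svitkina and L. Fleischer. Submodular approximation: sampling-based algorithms and lower bounds. \emph{SIAM J. Comput.}, 40(6), 2011.

\end{thebibliography}

\end{document}
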